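\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\app}{\psi^\eps_{\rm app}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Wave packets in periodic potentials: a short proof]
{A short proof of the semiclassical wave packet approximation in
periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

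\begin{abstract}
We give a short proof of the theorem of Carles and Sparber on the
propagation, up to Ehrenfest time, of semiclassical wave packets in a
crystal subject to an external potential. The wave packet is compared
with a superposition of exact Bloch waves carrying one adiabatic
correction. This removes from the proof the multi-scale hierarchy, its
solvability conditions, and the perturbative formulas for the group
velocity and the effective mass. The argument only requires a bounded
periodic potential, and an envelope with three derivatives and three
moments in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{General setting}

Let $d\ge1$ and $0<\eps\le1$. An electron in a crystal with lattice
spacing of order $\eps$, driven by an external force $-\nabla V$, is
described for $(t,x)\in\R_+\times\R^d$ by
\begin{equation}\label{eq:schr}
 i\eps\partial_t\psi^\eps=H^\eps\psi^\eps,\quad
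 \psi^\eps_{\mid t=0}=\psi_0^\eps,\qquad
 H^\eps=-\frac{\eps^2}{2}\Delta+V_\Gamma\Big(\frac x\eps\Big)+V(x).
\end{equation}

\begin{hyp}\label{hyp:V}
The potential $V_\Gamma\in L^\infty(\R^d;\R)$ is periodic with respect
to a lattice $\Gamma\simeq\mathbb Z^d$. The potential
$V\in C^3(\R^d;\R)$ has bounded derivatives of orders two and three.
\end{hyp}

A Schr\"odinger operator with a real $L^2_{\rm loc}$ potential bounded
below by $-C(1+|x|^2)$ is essentially self-adjoint on
$C_c^\infty(\R^d)$ (the Faris--Lavine theorem, \cite[\S X.5]{RS}).
Thus $H^\eps$ is self-adjoint on $\{f\in L^2\,;\,H^\eps f\in L^2\}$,
and $\psi^\eps(t)=e^{-itH^\eps/\eps}\psi_0^\eps$.

When $V_\Gamma=0$, a wave packet of width $\sqrt\eps$ is propagated by
a very short argument \cite{Hepp,Hag}: the Hamiltonian is replaced by
its second order Taylor polynomial along the classical trajectory, and
the cubic remainder is inserted in Duhamel's formula. Carles and Sparber
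\cite{CS} obtained the corresponding result for $V_\Gamma\ne0$ through a
multi-scale expansion in powers of $\sqrt\eps$. Their method was then
extended to nonlinear equations \cite{CS2}, to higher orders
\cite{WLW}, and to band crossings \cite{WW}; see \cite{BCMQ} for a
recent expansion of this kind in tight-binding models. All the proofs
of their theorem that we are aware of follow this pattern. A different
line of work \cite{HST,PST} decouples a whole isolated band from the
rest of the spectrum. It covers general states in the band, but relies
on operator estimates or pseudo-differential calculus, and on stronger
assumptions on $V$.

Our purpose is to show that the short argument for $V_\Gamma=0$ extends
to \eqref{eq:schr} at the cost of one algebraic identity, namely
\eqref{eq:key} below.

\subsection{Bloch bands and the semiclassical flow}\label{sec:bloch}

Let $Y=\R^d/\Gamma$, and let $\Gamma^*$ be the dual lattice. Functions
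on $Y$ are identified with periodic functions on $\R^d$, and scalar
products are antilinear in the first argument. For $k\in\R^d$, the
operator
\[
 H_\Gamma(k)=\frac12(-i\nabla_y+k)^2+V_\Gamma(y)
\]
is self-adjoint on $L^2(Y)$, with domain $H^2(Y)$ and compact
resolvent. Its eigenvalues $E_1(k)\le E_2(k)\le\dots$, counted with
multiplicity, are continuous in $k$. They are $\Gamma^*$-periodic,
because
\begin{equation}\label{eq:cov}
 H_\Gamma(k+\gamma)=e^{-i\gamma\cdot y}H_\Gamma(k)e^{i\gamma\cdot y},
 \qquad\gamma\in\Gamma^*.
\end{equation}
Fix $m$, and let $\Omega$ be the open set on which $E_m$ is simple. For
$k\in\Omega$, denote by $P(k)$ the corresponding eigenprojector, and by
$R=(H_\Gamma-E_m+P)^{-1}-P$ the reduced resolvent, so that
\begin{equation}\label{eq:PR}
 (H_\Gamma-E_m)P=0,\qquad (H_\Gamma-E_m)R=1-P.
\end{equation}
Since $H_\Gamma(k)$ is polynomial in $k$, the Riesz formula for $P$
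shows that $E_m$, $P$ and $R$ are smooth on $\Omega$, the last two as
bounded operators from $L^2(Y)$ to $H^2(Y)$; see
\cite[Chapter~VII]{KatoBook}. The center of the wave packet will move
according to
\begin{equation}\label{eq:flow}
 \dot q=\nabla E_m(p),\quad \dot p=-\nabla V(q),\qquad
 (q,p)_{\mid t=0}=(q_0,p_0).
\end{equation}

\begin{hyp}\label{hyp:E}
System \eqref{eq:flow} has a solution on $\R_+$ such that, for some
$\delta>0$,
\[
 |E_m(p(t))-E_n(p(t))|\ge\delta\quad\text{for all }n\ne m,\ t\ge0.
\]
\end{hyp}

This is the gap condition of \cite{WLW}. It is implied by the one in
\cite{CS}, where $E_m(p(t))$ has to stay away from $E_n(k)$ for every
$k$.

\subsection{Main result}\label{sec:main}

Let $\chi_m(\cdot,k)$ be a normalized eigenfunction of $H_\Gamma(k)$
for the eigenvalue $E_m(k)$, of class $C^1$ in $k$ near the trajectory.
The phase and the Berry term are
\begin{align*}
 \phi_m(t,x)&=p(t)\cdot(x-q(t))
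   +\int_0^t\big(p\cdot\dot q-E_m(p)-V(q)\big)(s)\,ds,\\
 \beta(t)&=\langle\chi_m(p(t)),\nabla_k\chi_m(p(t))\rangle_{L^2(Y)}
   \cdot\nabla V(q(t))\in i\R.
\end{align*}
With $M(t)=\nabla^2E_m(p(t))$ and $N(t)=\nabla^2V(q(t))$, the envelope
$v$ is the solution of
\begin{equation}\label{eq:v}
 i\partial_tv+\frac12\Div_z\big(M(t)\nabla_zv\big)
 =\frac12\langle z,N(t)z\rangle v,\qquad v_{\mid t=0}=u_0,
\end{equation}
constructed in Section~\ref{sec:env}. The wave packet is
\begin{equation}\label{eq:wp}
 \varphi^\eps(t,x)=\eps^{-d/4}\,v\Big(t,\frac{x-q(t)}{\sqrt\eps}\Big)\,
 e^{\int_0^t\beta(s)ds}\,\chi_m\Big(\frac x\eps,p(t)\Big)\,
 e^{i\phi_m(t,x)/\eps}.
\end{equation}
Envelopes are measured in the spaces $\Sigma^n$, with norm
$\|f\|_{\Sigma^n}=\sum_{|\alpha|+|\alpha'|\le n}
\|z^\alpha\partial_z^{\alpha'}f\|_{L^2}$.

\begin{theorem}\label{th:main}
Under Assumptions~\ref{hyp:V} and~\ref{hyp:E}, there is a constant $C>0$
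with the following property. For every $u_0\in\Sigma^3$, the solution of
\eqref{eq:schr} with
\[
 \psi_0^\eps(x)=\eps^{-d/4}u_0\Big(\frac{x-q_0}{\sqrt\eps}\Big)
 \chi_m\Big(\frac x\eps,p_0\Big)e^{ip_0\cdot(x-q_0)/\eps}
\]
satisfies, for all $t\ge0$ and $0<\eps\le1$,
\[
 \|\psi^\eps(t)-\varphi^\eps(t)\|_{L^2(\R^d)}
 \le C\sqrt\eps\,e^{Ct}\|u_0\|_{\Sigma^3}.
\]
Consequently, if $0<C_0<1/(2C)$, then
\[
 \lim_{\eps\to0}\ \sup_{0\le t\le C_0\ln(1/\eps)}
 \|\psi^\eps(t)-\varphi^\eps(t)\|_{L^2(\R^d)}=0.
\]
If $u_0\in\Sch(\R^d)$, then $v\in C^1(\R_+;\Sch(\R^d))$.
\end{theorem}

This contains \cite[Theorem~1.7]{CS}, which is stated for smooth
$V_\Gamma$ and $u_0\in\Sch(\R^d)$. The proof given there uses
$u_0\in\Sigma^5$, and \cite[Remark~1.8]{CS} indicates that the
smoothness of $V_\Gamma$ can be relaxed.

In \cite{CS}, the Bloch function is frozen at $k=p(t)$, although the
quasi-momenta of the packet are spread at distance $\sqrt\eps$ from
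$p(t)$. The mismatch is repaired order by order. This takes three cell
equations and two Fredholm conditions, which are then matched with the
perturbative formulas for $\nabla E_m$ and $\nabla^2E_m$. We instead give
each quasi-momentum $p(t)+\xi$ its own exact eigenfunction $b(t,\xi)$,
obtained by applying $P(p(t)+\xi)$ to the frozen one. The periodic
Hamiltonian acts on $b$ as the number $E_m(p(t)+\xi)$, so the group
velocity and the effective mass come from Taylor's formula for a scalar
function. The time dependence of $b$ is then handled by the identity
\begin{equation}\label{eq:key}
 (i\eps\partial_t+E_m-H_\Gamma)(b+i\eps R\,\partial_tb)
 =i\eps P\,\partial_tb-\eps^2\partial_t(R\,\partial_tb),
\end{equation}
and the Berry phase is exactly what makes $P\,\partial_tb$ vanish at
$\xi=0$. There is no hierarchy to solve, and the eigenvalue equation is
never differentiated. The price is a cutoff in $\xi$. In return, the
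residual is estimated by Plancherel's theorem, with no pointwise bounds
on correctors.

\begin{remark}
The ingredients are classical, and our contribution is the way they are
combined. Superpositions of exact Bloch waves with drifting
quasi-momentum are standard in physics \cite{Hou,SN}. Expanding the band
function in Bloch variables is a known way of justifying envelope
equations in other scalings, see e.g.\ \cite{BBA,DR}. Identity
\eqref{eq:key} is the integration by parts in Kato's proof of the
adiabatic theorem \cite{Kato}, an operator version of which is applied
to Bloch electrons in \cite{HST}. For parallel transport and adiabatic
correctors in the propagation of wave packets by matrix Hamiltonians,
see \cite{FLR}. The formula used in Section~\ref{sec:env} is a
generalized Mehler formula, cf.\ \cite{Hor}, and the final step is the
usual one, as in \cite{Hag,CS}.
\end{remark}

Section~\ref{sec:red} computes the action of \eqref{eq:schr} on a
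superposition of Bloch waves. The approximate solution is defined and
estimated in Section~\ref{sec:app}. Section~\ref{sec:env} solves
\eqref{eq:v}, and Section~\ref{sec:stab} concludes. Below, $X\lesssim Z$
means $X\le C(1+t)^2Z$, with $C$ independent of $\eps$, of $u_0$, and of
the variables $t,\xi,\zeta$.

\section{Reduction to the Bloch fibers}\label{sec:red}

\subsection{Uniform bounds along the flow}

The set
\[
 K=\{k\in\R^d\ ;\ |E_m(k)-E_n(k)|\ge\delta\text{ for all }n\ne m\}
 \subset\Omega
\]
contains the trajectory $p$ and is compact modulo $\Gamma^*$. Fix a
closed ball $B$ centered at $0$, so small that $K+B\subset\Omega$ and
that the balls $B+\gamma$, $\gamma\in\Gamma^*$, are disjoint. By
\eqref{eq:cov} and compactness, $E_m$, $P$, $R$ and all their
derivatives are bounded on $K+B$, operator norms being taken on
$L^2(Y)$. In particular $\dot q$, $M$, $N$ and $\ddot p=-N\dot q$ are
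bounded, and $|\dot p|\le C(1+t)$.

We absorb the Berry phase into the eigenfunction by setting
\[
 c(t)=e^{\int_0^t\beta(s)ds}\chi_m(\cdot,p(t)).
\]
This is a unit vector of $L^2(Y)$, and
$\langle c,\dot c\rangle
=\beta+\dot p\cdot\langle\chi_m,\nabla_k\chi_m\rangle=0$. In other words,
\begin{equation}\label{eq:par}
 P(p)c=c,\qquad P(p)\dot c=0.
\end{equation}
The choice of $\chi_m$ plays no further role. Differentiating the first
relation and using the second gives $\dot c=(\dot p\cdot\nabla P(p))c$.
Hence $c$ is $C^2$, and for $j\le2$, $\xi\in B$ and all $\alpha$,
\begin{equation}\label{eq:bounds}
 \|\partial_t^jc\|_{L^2(Y)}
 +\|\partial_t^j\partial_\xi^\alpha P(p(t)+\xi)\|
 +\|\partial_t^j\partial_\xi^\alpha R(p(t)+\xi)\|\le C_\alpha(1+t)^j.
\end{equation}
We also have
\begin{equation}\label{eq:sup}
 \sup_{t\ge0}\|c(t)\|_{L^\infty(Y)}<\infty.
\end{equation}
Indeed, $f=e^{ip\cdot y}c$ solves $\Delta f=Wf$ on $\R^d$, where
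$W=2(V_\Gamma-E_m(p))$ is bounded uniformly in $t$. For such an
equation, the supremum of $|f|$ on a unit ball is at most
$C(d,\|W\|_{L^\infty})$ times the $L^2$ norm of $f$ on the doubled ball
\cite[Theorem~8.17]{GT}.

\subsection{An exact computation}

From now on, we use the abbreviations
\[
 z=\frac{x-q(t)}{\sqrt\eps},\qquad \xi=\sqrt\eps\,\zeta,
\]
and $\hat f(\zeta)$ denotes the unitary Fourier transform of $f(z)$. To
an amplitude $A(t,\zeta,y)$, periodic in $y$, we associate the function
\[
 (TA)(t,x)=\frac{e^{i\phi_m(t,x)/\eps}}{\eps^{d/4}(2\pi)^{d/2}}
 \int_{\R^d}e^{i\zeta\cdot z}A\Big(t,\zeta,\frac x\eps\Big)\,d\zeta.
\]
For a product $\hat f(\zeta)g(y)$, Fourier inversion gives
\begin{equation}\label{eq:prod}
 T(\hat fg)=\eps^{-d/4}f(z)\,g\Big(\frac x\eps\Big)e^{i\phi_m/\eps},
 \qquad \|T(\hat fg)\|_{L^2}\le\|\hat f\|_{L^2}\|g\|_{L^\infty},
\end{equation}
with equality if $|g|\equiv1$. In particular $\varphi^\eps=T(\hat vc)$.
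In the variable $\zeta$, the envelope equation \eqref{eq:v} reads
\[
 \cL\hat v=0,\qquad\text{where }
 \cL=i\partial_t-\frac12\langle\zeta,M\zeta\rangle
 +\frac12\Div_\zeta N\nabla_\zeta.
\]
Finally, we define $r_E(t,\xi)$, for $\xi\in B$, and $r_V(t,x)$ by
Taylor's formula:
\begin{equation}\label{eq:taylor}
\begin{aligned}
 E_m(p+\xi)&=E_m(p)+\xi\cdot\nabla E_m(p)
   +\frac\eps2\langle\zeta,M\zeta\rangle+r_E,
   & |r_E|&\le C\eps^{3/2}|\zeta|^3,\\
 V(x)&=V(q)+(x-q)\cdot\nabla V(q)+\frac\eps2\langle z,Nz\rangle+r_V,
   & |r_V|&\le C\eps^{3/2}|z|^3.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:T}
Let $A(t)\in L^2(\R^d\times Y)$ vanish for $\xi\notin B$. Then
\begin{equation}\label{eq:planch}
 \|TA\|_{L^2(\R^d)}=|Y|^{-1/2}\|A\|_{L^2(\R^d\times Y)}.
\end{equation}
If moreover $A\in C^1(\R_+;C^\infty(\R^d;H^2(Y)))$, then
$z_jTA=T(i\partial_{\zeta_j}A)$, the function $TA$ belongs to
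$C^1(\R_+;L^2)$ and takes values in the domain of $H^\eps$, and
\begin{equation}\label{eq:exact}
 (i\eps\partial_t-H^\eps)TA
 =T\big(\eps\cL A+(E_m-H_\Gamma)(p+\xi)A-r_EA\big)-r_V\,TA.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=\sum_{\gamma\in\Gamma^*}A_\gamma(\zeta)e^{i\gamma\cdot y}$. By
\eqref{eq:prod}, the function $T(A_\gamma e^{i\gamma\cdot y})$ has norm
$\|A_\gamma\|_{L^2}$, and its Fourier transform in $x$ is supported in
$(p+\gamma+B)/\eps$. These balls are disjoint, so the terms are
orthogonal, which proves \eqref{eq:planch}. The formula for $z_jTA$ is
an integration by parts.

The total phase in $TA$ is $\Theta/\eps$, where
$\Theta=\phi_m+\xi\cdot(x-q)$. By \eqref{eq:flow},
\[
 \nabla_x\Theta=p+\xi,\qquad
 -\partial_t\Theta=E_m(p)+\xi\cdot\nabla E_m(p)+V(q)+(x-q)\cdot\nabla V(q).
\]
Differentiating under the integral sign, we therefore get
\begin{align*}
 H^\eps TA&=T\big(H_\Gamma(p+\xi)A\big)+V(x)\,TA,\\
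 i\eps\partial_tTA
 &=T\big((i\eps\partial_t+E_m(p)+\xi\cdot\nabla E_m(p))A\big)
   +\big(V(q)+(x-q)\cdot\nabla V(q)\big)TA.
\end{align*}
By the first part of the proof, both right hand sides are continuous in
$t$ with values in $L^2$, whence the stated regularity. To obtain
\eqref{eq:exact}, subtract the first line from the second, insert
\eqref{eq:taylor}, and use
$\langle z,Nz\rangle TA=-T(\Div_\zeta N\nabla_\zeta A)$.
\end{proof}

\section{Construction of the approximate solution}\label{sec:app}

\subsection{The adiabatic identity}

Fix $\theta\in C_c^\infty(\R^d)$, supported in the interior of $B$, with
$\theta(0)=1$. In this section $E_m$, $H_\Gamma$, $P$ and $R$ are
evaluated at $p(t)+\xi$, unless another argument is shown. We define two
$H^2(Y)$-valued functions of $(t,\xi)$, extended by zero for
$\xi\notin B$:
\[
 b=\theta(\xi)P\,c(t),\qquad a=b+i\eps R\,\partial_tb.
\]

\begin{lemma}\label{lem:a}
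In the norm of $L^2(Y)$, we have $\|\partial_\xi^\alpha a\|\lesssim1$ for
$|\alpha|\le3$, and
\[
 \|a-\theta c\|\lesssim|\xi|+\eps,\qquad
 \|(i\eps\partial_t+E_m-H_\Gamma)a\|\lesssim\eps(|\xi|+\eps).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, the functions $b$, $P\partial_tb$, $R\partial_tb$
and $\partial_t(R\partial_tb)$ have norm $\lesssim1$, and so does each of
their $\xi$-derivatives. This gives the first estimate, and also the
second, since $b-\theta c=\theta(P-P(p))c$. Next, \eqref{eq:PR} yields
\[
 (E_m-H_\Gamma)a=-i\eps(1-P)\partial_tb,\qquad\text{while}\qquad
 i\eps\partial_ta=i\eps\partial_tb-\eps^2\partial_t(R\,\partial_tb).
\]
The sum of these two relations is \eqref{eq:key}. By \eqref{eq:par}, at
$\xi=0$ we have $b=c$ and $P\partial_tb=P(p)\dot c=0$. Hence
$\|P\partial_tb\|\lesssim|\xi|$, and the last estimate follows.
\end{proof}

\subsection{The residual}

Let $v\in C^1(\R_+;\Sch(\R^d))$ solve \eqref{eq:v}. Our approximate
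solution is
\[
 \app=TA,\qquad A(t,\zeta)=a(t,\sqrt\eps\,\zeta)\,\hat v(t,\zeta).
\]

\begin{proposition}\label{prop:app}
For all $t\ge0$,
\[
 \|(i\eps\partial_t-H^\eps)\app(t)\|_{L^2}
 \lesssim\eps^{3/2}\|v(t)\|_{\Sigma^3},\qquad
 \|\app(t)-\varphi^\eps(t)\|_{L^2}\lesssim\sqrt\eps\,\|v(t)\|_{\Sigma^1}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:T} applies to $A$. Since $\cL\hat v=0$, Leibniz' rule
shows that the amplitude inside the parentheses in \eqref{eq:exact}
equals
\[
 \hat v\,(i\eps\partial_t+E_m-H_\Gamma)a-r_E\,\hat v\,a
 +\eps^{3/2}\,\nabla_\zeta\hat v\cdot N\nabla_\xi a
 +\frac{\eps^2}{2}\,\hat v\,\Div_\xi N\nabla_\xi a.
\]
By Lemma~\ref{lem:a} and \eqref{eq:taylor}, its norm in $L^2(Y)$ is
$\lesssim\eps^{3/2}\big((1+|\zeta|)^3|\hat v|+|\nabla_\zeta\hat v|\big)$.
By \eqref{eq:planch}, its image under $T$ has norm
$\lesssim\eps^{3/2}\|v\|_{\Sigma^3}$. The remaining term in
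\eqref{eq:exact} satisfies
\[
 \|r_V\,TA\|_{L^2}
 \le C\eps^{3/2}\sum_{|\alpha|=3}\|T(\partial_\zeta^\alpha A)\|_{L^2}
 \lesssim\eps^{3/2}\|\hat v\|_{H^3},
\]
by \eqref{eq:taylor}, Lemma~\ref{lem:T} and the bound on
$\partial_\xi^\alpha a$. This proves the first estimate.

For the second one, write
\[
 \app-\varphi^\eps
 =T\big(\hat v\,(a-\theta c)\big)-T\big((1-\theta)\hat v\,c\big).
\]
The first term is bounded by \eqref{eq:planch} and Lemma~\ref{lem:a}.
The second is bounded by \eqref{eq:prod} and \eqref{eq:sup}, since
$|1-\theta(\xi)|\le C\sqrt\eps\,|\zeta|$.
\end{proof}

\section{Solving the envelope equation}\label{sec:env}

The matrices $M$ and $N$ are real, symmetric, continuous and bounded.
Existence and exponential control of $v$ then follow from a single
explicit formula.

\begin{lemma}\label{lem:env}
For $u_0\in\Sch(\R^d)$, equation \eqref{eq:v} has a unique solution
$v\in C^1(\R_+;\Sch(\R^d))$. For every $n\in\N$, there is $C_n$ such that
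$\|v(t)\|_{\Sigma^n}\le C_ne^{C_nt}\|u_0\|_{\Sigma^n}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Solutions conserve the $L^2$ norm, which gives uniqueness. Given
$s\ge0$, consider the following system, for real matrices $G,F,J$, with
$G$ and $J$ symmetric, and a scalar $\mu$:
\[
 \dot G=-GMG-N,\quad \dot F=-FMG,\quad \dot J=-FMF^{\top},\quad
 \dot\mu=-\frac\mu2\tr(MG),
\]
with $(G,F,J,\mu)=(0,I,0,1)$ at $t=s$. Since $M$ and $N$ are bounded,
there is $\tau>0$, independent of $s$, such that the solution exists on
$[s,s+\tau]$ and each component stays within $1/2$ of its initial value.
Substitution shows that on this interval,
\[
 v(t,z)=\frac{\mu\,e^{i\langle z,Gz\rangle/2}}{(2\pi)^{d/2}}\int_{\R^d}
 e^{i\langle Fz,\zeta\rangle}e^{i\langle\zeta,J\zeta\rangle/2}\,
 \hat v(s,\zeta)\,d\zeta
\]
solves the equation in \eqref{eq:v} with datum $v(s)$ at time $s$. The
map $v(s)\mapsto v(t)$ is $\mu$ times a composition of two Fourier
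transforms, two multiplications by quadratic phases, and the change of
variables $z\mapsto Fz$. Each of these is bounded on $\Sigma^n$,
uniformly in $s$ and $t$, because $G$, $J$, $F$ and $F^{-1}$ are
uniformly bounded. Iterating over the intervals $[j\tau,(j+1)\tau]$
yields the global solution and the estimate.
\end{proof}

By density, $u_0\mapsto v$ extends to a linear map
$\Sigma^n\to C(\R_+;\Sigma^n)$ obeying the same bound. This defines $v$
for $u_0\in\Sigma^3$.

\section{Stability up to Ehrenfest time}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In view of \eqref{eq:prod} and \eqref{eq:sup}, both $\psi^\eps(t)$ and
$\varphi^\eps(t)$ depend continuously on $u_0$ in $L^2$. We may thus
assume $u_0\in\Sch(\R^d)$. By Lemma~\ref{lem:T},
\[
 \frac{d}{dt}\Big(e^{itH^\eps/\eps}\app(t)\Big)
 =\frac1{i\eps}\,e^{itH^\eps/\eps}(i\eps\partial_t-H^\eps)\app(t).
\]
Integrating, and using unitarity and $\psi_0^\eps=\varphi^\eps(0)$, we
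find
\[
 \|\psi^\eps(t)-\app(t)\|_{L^2}\le\|\varphi^\eps(0)-\app(0)\|_{L^2}
 +\frac1\eps\int_0^t\|(i\eps\partial_s-H^\eps)\app(s)\|_{L^2}\,ds.
\]
The two estimates of Proposition~\ref{prop:app} now give
\begin{equation}\label{eq:final}
 \|\psi^\eps(t)-\varphi^\eps(t)\|_{L^2}
 \le C\sqrt\eps\,(1+t)^3\sup_{0\le s\le t}\|v(s)\|_{\Sigma^3}.
\end{equation}
By Lemma~\ref{lem:env}, after enlarging $C$, the right hand side is at
most $C\sqrt\eps\,e^{Ct}\|u_0\|_{\Sigma^3}$. For $t\le C_0\ln(1/\eps)$
this is $\cO(\eps^{1/2-CC_0})$, which completes the proof.
\end{proof}

\begin{remark}
Estimate \eqref{eq:final} shows that the exponential loss is due to the
envelope alone. If $\|v(t)\|_{\Sigma^3}=\cO((1+t)^\kappa)$ for some
$\kappa\ge0$, the approximation remains valid for
$t=o(\eps^{-1/(6+2\kappa)})$.
\end{remark}

\end{document}
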